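\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[K3 surfaces with 8 cusps]{K3 surfaces with 8 cusps and coverings by abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K3 surface with 9 cusps in characteristic $\neq 3$ is known to be covered by an abelian surface.
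We prove that 8 cusps suffice, in every characteristic, provided that the Picard number is not $17$.
This proviso is automatic over $\overline{\bbF}_p$, and for $p\neq 3$ we show that 7 cusps are not enough there.
We also determine all K3 surfaces in characteristic $\neq 2$ which arise from an abelian surface by
successive tame quotients, and all supersingular K3 surfaces with 8 cusps.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface is said to have $n$ cusps if it contains $n$ disjoint $A_2$ configurations of smooth rational curves.
Barth \cite{Barth} discovered that 9 cusps on a complex K3 surface force a triple covering by an abelian surface,
in analogy with Nikulin's theorem on 16 nodes \cite{N-Kummer}.
Katsura and Sch\"utt extended this to all characteristics $p\neq 3$ \cite[Thm.\ 1.1]{KS},
and they recently described the inseparable triple coverings which appear in characteristic $3$ \cite{KS3}.
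In this paper we ask how many cusps are needed to force a covering by an abelian surface.
We work over an algebraically closed field $k$ of characteristic $p\geq 0$.
As in these papers, a \emph{covering} is a dominant rational map of surfaces;
its degree and its Galois group are those of the extension of function fields.
Our first results are as follows:

\begin{theorem}\label{thm1}
Let $X$ be a K3 surface with 8 cusps, in any characteristic.
Assume that $\rho(X)\neq 17$, as is always the case if $k=\overline{\bbF}_p$.
Then $X$ has a covering of degree dividing $12$ by an abelian surface.
\end{theorem}

\begin{theorem}\label{thm2}
A supersingular K3 surface of Artin invariant $\sigma$ has 8 cusps if and only if
\begin{itemize}
\item either $p\neq 3$ and $\sigma\leq 2$,
\item or $p=3$ and $\sigma\leq 6$.
\end{itemize}
\end{theorem}

For $p\geq 5$, Theorem \ref{thm2} can also be extracted from Shimada's work \cite{Shimada}.
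The number 8 in Theorem \ref{thm1} is optimal, and the degree $3$ cannot be retained without a ninth cusp:

\begin{proposition}\label{sharp}
Let $p\neq 3$.
\begin{enumerate}
\item[(i)] A K3 surface with a triple covering by an abelian surface has 9 cusps.
\item[(ii)] If $p>0$, there is a K3 surface with 7 cusps over $\overline{\bbF}_p$ which is not covered by any abelian surface.
\end{enumerate}
\end{proposition}

Our coverings are built in several stages.
We call $X$ an \emph{iterated quotient} of an abelian surface $A$ if there is a chain of Galois coverings
\begin{equation}\label{eq:chain}
A=S_0\dashrightarrow S_1\dashrightarrow\dots\dashrightarrow S_s=X
\end{equation}
whose degrees are not divisible by $p$.
These K3 surfaces can be classified completely.
If $X$ is not supersingular, let $T$ be its transcendental lattice
(in positive characteristic, that of a lift with the same N\'eron--Severi lattice, see Section \ref{s:lattice}).
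The lattices $T_\ell=T\otimes\bbZ_\ell$ depend only on $\NS(X)$.
We write $U$ for the hyperbolic plane, and we say that a lattice \emph{splits off} each of its orthogonal summands.

\begin{theorem}\label{thm3}
Let $p\neq 2$. A K3 surface $X$ is an iterated quotient of an abelian surface
if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\rho(X)=19$ or $20$;
\item[(b)] $\rho(X)=18$, the lattices $T_2$ and $T_3$ are isotropic, the form on $T_3$ is not divisible by $9$,
$T_5$ splits off $U$ or $U(5)$, and $T_\ell$ splits off $U$ for all $\ell\geq 7$;
\item[(c)] $\rho(X)=17$, and $T_\ell$ splits off $U^2$ for all odd $\ell$;
\item[(d)] $X$ is supersingular of Artin invariant $\sigma\leq 2$.
\end{enumerate}
\end{theorem}

In particular, no construction by successive tame quotients can remove the exception in Theorem \ref{thm1}:

\begin{corollary}\label{cor17}
Let $p\neq 2,3$. A K3 surface $X$ with 8 cusps is an iterated quotient of an abelian surface if and only if $\rho(X)\neq 17$.
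\end{corollary}

Over $\bbC$, Ma \cite{Ma}, extending work of Inose and Shioda,
showed that each K3 surface with a Shioda--Inose structure is doubly covered by a Kummer surface.
By Morrison \cite{Mo}, this includes case (a).
Nikulin \cite{N-rat} studied compositions of double coverings.
The idea of steering $T$ through embeddings into an invariant lattice is his,
and our treatment of the prime $2$, hence the sufficiency of (c) over $\bbC$, is essentially due to him.
The sufficiency of (d) is Ogus' theorem \cite{Ogus}.
For single quotients, see \cite{Ga}, \cite{GH};
for Shioda--Inose structures of order $3$, which require $\rho\geq 19$, see \cite{GP}.
What is new in Theorem \ref{thm3} is the role of the primes $3$ and $5$ in Picard number $18$,
the necessity of the conditions, and the extension to positive characteristic.
The prime $3$ is indispensable for Theorem \ref{thm1} (Example \ref{ex:Hesse}).

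The same method decides which ADE configurations force a covering by an abelian surface:

\begin{theorem}\label{thm4}
Let $R$ be a root lattice. Consider the condition
\[
(*)\qquad \rk R\geq 18,\ \text{ or the quadratic space $R\otimes\bbQ$ contains } A_1^{16}\otimes\bbQ.
\]
\begin{enumerate}
\item[(i)] If $(*)$ holds, then in any characteristic each non-supersingular K3 surface with $\rho\neq 17$
which contains a configuration of type $R$ is covered by an abelian surface.
\item[(ii)] If $(*)$ fails and $R$ occurs on a complex K3 surface,
then $R$ occurs on a complex K3 surface with $\rho=18$ which is not covered by any abelian surface.
\end{enumerate}
\end{theorem}

Besides $A_2^8$, condition $(*)$ holds for instance for $A_4^4$, $A_8^2$ and $E_6^2+A_2^2$.

\begin{remark}
We do not decide whether all K3 surfaces with 8 cusps and $\rho=17$ have
coverings by abelian surfaces of a shape other than \eqref{eq:chain}.
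Over $\bbC$, this is a case of Shafarevich's question \cite[Question 1.1]{N-rat}.
For $p=2,3$, the covering in Theorem \ref{thm1} may be inseparable.
\end{remark}

\section{Lattice theory for K3 surfaces with 8 cusps}\label{s:lattice}

Lattices over $\bbZ$ or $\bbZ_\ell$ are even and non-degenerate, with quadratic form $q(x)=x^2/2$.
Root lattices are negative definite, $+$ denotes the orthogonal sum, $L_\ell=L\otimes\bbZ_\ell$,
and $A_L=L^\vee/L$. We put $\Lambda=U^3+E_8^2$.
A lattice is \emph{split} if the associated quadratic space is a sum of hyperbolic planes.
We have $E_8\otimes\bbZ_\ell\cong U^4$ for all $\ell$, and $E_8$ contains each of $A_1^8$, $A_2^4$, $A_4^2$ with finite index.

For odd $\ell$, an $\ell$-elementary $\bbZ_\ell$-lattice has the shape $P=P'+P''(\ell)$ with $P',P''$ unimodular.
By Springer's theorem, the Witt classes of $P'/\ell$ and $P''/\ell$ depend only on the Witt class of $P\otimes\bbQ_\ell$,
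and their Witt indices add up to that of $P\otimes\bbQ_\ell$.
In particular, if $P$ is split, then $P\cong U^a+U(\ell)^b$.

\subsection{Primitive embeddings}

\begin{lemma}\label{lem:emb}
Let $M$ be a $\bbZ_\ell$-lattice with basis $t_1,\dots,t_{a+b}$ such that $q(t_i)$ and $t_i\cdot M$ are divisible by $\ell$ for $i>a$.
Then $M$ has a primitive embedding into $J=U^a+U(\ell)^b$ such that $M\cap\ell J^\vee$ is spanned by
$\ell t_1,\dots,\ell t_a,t_{a+1},\dots,t_{a+b}$.
In particular, each lattice of rank $a$ embeds primitively into $U^a$.
\end{lemma}

\begin{proof}
For $x=\sum x_it_i$, put $\lambda_i=q(t_i)x_i+\sum_{j<i}(t_i\cdot t_j)x_j$, so that $q(x)=\sum x_i\lambda_i$.
Send $x$ to the vector with components $(x_i,\lambda_i)\in U$ for $i\leq a$ and $(x_i,\lambda_i/\ell)\in U(\ell)$ for $i>a$.
\end{proof}

We call a $\bbZ_\ell$-lattice \emph{good} if it embeds primitively into $U^3$.
This is automatic in rank $\leq 3$, and it is preserved under scaling by units.

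\begin{lemma}\label{lem:split}
Let $M$ be a $\bbZ_\ell$-lattice of rank $3+m$, where $m=1,2$.
\begin{enumerate}
\item[(i)] $M$ is good if and only if it splits off $U^m$.
\item[(ii)] If $M$ is primitive in $U^a+U(\ell)^b$ with $a+b=3$, then $M$ splits off $U$ or $U(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subspace $W$ of $U^a/\ell$ of dimension $>a$ contains a hyperbolic plane.
Indeed, the isotropic vectors in the radical of $W$ form a totally isotropic subspace.
Some maximal totally isotropic subspace of $U^a/\ell$ meets it trivially,
and thus meets $W$ in an isotropic vector outside the radical.
By Hensel's lemma, a primitive sublattice of $U^a$ of rank $>a$ therefore splits off $U$.
Applying this $m$ times gives one direction of (i), and Lemma \ref{lem:emb} gives the other.

For (ii), consider the projection $M/\ell\to U^a/\ell$.
If its image has dimension $>a$, then $M$ splits off $U$ as before.
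Otherwise its kernel is a subspace of $U^b/\ell$ of dimension $>b$, and so contains a hyperbolic plane.
This lifts to a sublattice $U(\ell)\subset M$ all of whose products with $M$ are divisible by $\ell$.
Such a sublattice is an orthogonal summand.
\end{proof}

The passage from $\bbZ_\ell$ to $\bbZ$ is standard:

\begin{lemma}\label{lem:global}
Let $M,J$ be $\bbZ$-lattices with $J$ unique in its genus.
Assume that $M\otimes\bbR$ embeds into $J\otimes\bbR$,
and that primitive embeddings $\iota_\ell:M_\ell\to J_\ell$ are given for all $\ell$.
Then there is a primitive embedding $M\to J$ which at one prescribed prime $\ell$ agrees with $\iota_\ell$ up to $\mathrm O(J_\ell)$.
\end{lemma}

\begin{proof}
By Hasse--Minkowski, we may assume that $M\subset J\otimes\bbQ$.
For almost all $\ell$, $M_\ell$ is a primitive sublattice of $J_\ell$.
At the other primes and at the prescribed one, Witt's theorem provides $g_\ell\in\mathrm O(J\otimes\bbQ_\ell)$
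such that $g_\ell\circ\iota_\ell$ is the inclusion.
Replacing $J_\ell$ by $g_\ell J_\ell$ at these primes yields a lattice in the genus of $J$ which contains $M$ as required.
\end{proof}

\subsection{The transcendental lattice}

By the Tate conjecture for K3 surfaces (see \cite[Ch.\ 17]{Huy}, and \cite{KM}, \cite{IIK} for $p=2$),
a K3 surface in positive characteristic either has finite height and $\rho\leq 20$, or is supersingular, i.e.\ $\rho=22$.
Moreover, $\rho$ is even over $\overline{\bbF}_p$.

If $X$ has finite height, then it has a projective lift $\mathcal X$ over the Witt ring $W(k)$
whose geometric generic fibre has N\'eron--Severi lattice $\NS(X)$ \cite[Cor.\ 4.2]{LM}.
(This rests on the injectivity of $\NS(X)\otimes k\to\HH^1(X,\Omega^1_X)$ from \cite{GK}, and it is valid for all $p$.)
We define $T=T(X)$ as the transcendental lattice of a complex model of that fibre, or of $X$ itself if $p=0$.
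Thus $T$ is the orthogonal complement of a primitive embedding $\NS(X)\subset\Lambda$.
It has rank $r=22-\rho(X)$ and signature $(2,r-2)$, and its genus is determined by $\NS(X)$ \cite{N-forms}.

For any smooth projective surface $S$ and $\ell\neq p$, let $T_\ell(S)$ be the orthogonal complement of $\NS(S)$ in
$\HH^2(S,\bbZ_\ell)$ modulo torsion. We omit Tate twists.
This is a birational invariant, and $T_\ell(X)\cong T_\ell$.
A covering $f:S\dashrightarrow S'$ of degree $d$ induces an embedding
\begin{equation}\label{eq:pull}
f^*:T_\ell(S')(d)\hookrightarrow T_\ell(S)\quad\text{with}\quad f_*f^*=d.
\end{equation}
It is primitive if $\ell\nmid d$.
An abelian surface has $\HH^2(A,\bbZ_\ell)\cong U^3$. Hence if $X$ is covered by an abelian surface, then
\begin{equation}\label{eq:nec}
r\leq 5,\quad\text{and}\quad T_\ell\otimes\bbQ_\ell\ \text{ has Witt index }\geq r-3\ \text{ for all }\ell\neq p.
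\end{equation}
At the prime $p$, we need crystalline cohomology.

\begin{lemma}\label{lem:p}
Let $p$ be odd and let $X$ have finite height $h$. Then $T_p$ splits off $U^h$.
If $X$ has a covering of degree $d$ prime to $p$ by an abelian surface $A$, then $T_p$ is good.
\end{lemma}

\begin{proof}
Let $S$ be a K3 or abelian surface of finite height $h$.
By \cite[II.5, II.7]{Illusie}, $\HH^2_{\rm cris}(S/W(k))$ is the direct sum of its parts of slopes $1-1/h$, $1$ and $1+1/h$.
The outer parts have rank $h$, are totally isotropic and dual to each other.
The middle part is $H(S)\otimes W(k)$, where $H(S)=\ker(F-p)$ is a unimodular $\bbZ_p$-lattice containing $\NS(S)_p$ primitively.
The crystalline discriminant of $S$ is $-1$ \cite[\S 4]{Ogus2}.
This is the Gram determinant of a basis on whose exterior product $F$ acts as $p^{b_2}$.
Using dual bases of the outer parts, we find $(-1)^h\det H(S)=-1$ up to squares.
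Therefore $U^h+H(S)$ is isometric to $U^{11}$ or to $U^3$, respectively.

Let $T'$ be the orthogonal complement of $\NS(X)$ in $H(X)$.
Both $U^h+T'$ and $T_p$ are complements of primitive embeddings $\NS(X)_p\subset U^{11}$.
They share rank, determinant and discriminant form, so they are isometric.
Given the covering, the crystalline version of \eqref{eq:pull} shows that the slope $1-1/h$ occurs for $A$,
so that $A$ has height $h$, and that $T'(d)$ embeds primitively into $H(A)$.
Thus $T_p(d)\cong U^h+T'(d)$ embeds primitively into $U^h+H(A)\cong U^3$.
\end{proof}

\subsection{Eight cusps}\label{ss:8}

We recall two facts which hold in any characteristic.
If $R\subset\NS(X)$ is spanned by an ADE configuration of smooth rational curves,
then its primitive closure contains no further roots (see \cite{Schuett}).
Conversely, let $L\subset\NS(X)$ be primitive and negative definite, with root sublattice $R$.
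Then $X$ contains a configuration of type $R$.
To see this, pick $H\in L^\perp$ with $H^2>0$ which is orthogonal to no root outside $L$,
make it nef by reflections and a sign, and take the curves orthogonal to it.

\begin{lemma}\label{lem:8}
Let $X$ be a non-supersingular K3 surface with 8 cusps.
Then $T_\ell$ is good for all $\ell\neq 3$, and $T_3$ embeds primitively into $U+U(3)^2$ or $U(3)^3$.
\end{lemma}

\begin{proof}
The primitive closure $L$ of $A_2^8$ corresponds to a code in $(A_2^\vee/A_2)^8=\bbF_3^8$, say of dimension $c$.
A word of weight $w$ is represented by a vector of square $-2w/3$.
Since $L$ is even and has no further roots, all non-zero words have weight $6$.
Counting the non-zero entries of all words gives $6(3^c-1)\leq 8\cdot 2\cdot 3^{c-1}$, so $c\leq 2$.

The complement $P=L^\perp\subset\Lambda$ contains $T$ primitively, and $A_P\cong\bbF_3^{\,8-2c}$.
As $L\otimes\bbQ\cong E_8^2\otimes\bbQ$, Witt cancellation shows that $P$ is split of rank $6$.
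Hence $P_\ell\cong U^3$ for $\ell\neq 3$, and $P_3\cong U^{3-b}+U(3)^b$ with $b=4-c\geq 2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $N$ be the N\'eron--Severi lattice of a supersingular K3 surface of Artin invariant $\sigma$.
By \cite{RS} and \cite[\S 3]{Ogus}, $N$ is unique in its genus, $N_\ell\cong U^{11}$ for $\ell\neq p$, and
\begin{equation}\label{eq:N}
N_p\cong U^{10-\sigma}+V+U(p)^{\sigma-1}+V(p),
\end{equation}
where $V$ is the anisotropic unimodular plane over $\bbZ_p$.

\subsection{Bounding the Artin invariant}

The quadratic space $N/p$ modulo its radical has Witt index $10-\sigma$.
If $p\neq 3$, then $A_2^8\otimes\bbZ_p\cong U^8$, so 8 cusps force $\sigma\leq 2$.
If $p=3$, then $A_2\otimes\bbZ_3\cong\langle 1,3\rangle$.
Hence $A_2^8\otimes\bbZ_3\cong U^4+U(3)^4$, and we obtain $\sigma\leq 6$.

\subsection{Existence}

By Section \ref{ss:8} and Lemma \ref{lem:global}, it suffices to find an overlattice $L$ of $A_2^8$ without further roots
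such that $L_\ell$ embeds primitively into $N_\ell$ for every $\ell$.
For $p=3$ and $\sigma=5,6$, we can take $L=A_2^8$.

In the other cases, let $L$ correspond to the code of all words $(x,x)$, with $x$ in the tetracode in $\bbF_3^4$.
It has dimension $2$, and its non-zero words have weight $6$.
Thus $L$ is even without further roots, $L_\ell\cong U^8$ for $\ell\neq 3$, and
\[
L_3\cong U^6+U(3)^2\cong U^6+\langle 3,3\rangle^2 .
\]
By Lemma \ref{lem:emb}, $L_3$ embeds primitively into $U^{10}$ and into $U^8+\langle 3,3\rangle$.
In view of \eqref{eq:N}, this settles $\sigma\leq 2$ for all $p$, since $V=\langle 1,1\rangle$ for $p=3$.
For $p=3$ and $\sigma=3,4$, the lattice $L_3$ is a summand of \eqref{eq:N}.
\qed

\section{Cyclic coverings of prime degree}\label{s:cyclic}

The following lemma is well known over $\bbC$. We include a proof because we also need it in positive characteristic.

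\begin{lemma}\label{lem:quot}
Let $S$ be an abelian or K3 surface, and let $g$ be a symplectic automorphism of prime order $\ell\neq p$
such that $S/\langle g\rangle$ is birational to a K3 surface $Y$.
Then $Y$ is the minimal resolution of $S/\langle g\rangle$, and its exceptional curves span $R=A_{\ell-1}^n$, where
\[
n=\frac{24}{\ell+1}\ \text{ if $S$ is K3},\qquad n=\frac{24\ell}{\ell^2-1}\ \text{ if $S$ is abelian}.
\]
The sublattice $R\subset\NS(Y)$ has index divisible by $\ell$ in its primitive closure.
If $S$ is K3 and $I=\HH^2(S,\bbZ_\ell)^g$, then push-forward induces an isometry
$I^\vee(\ell)\cong R^\perp\subset\HH^2(Y,\bbZ_\ell)$.
Over $\bbC$, the same holds with coefficients in $\bbZ$.
\end{lemma}

\begin{proof}
The fixed points of $g$ are isolated and give singularities of type $A_{\ell-1}$.
The minimal resolution has trivial canonical bundle, so it equals $Y$.
The value of $n$ follows from $24=(e(S)-n)/\ell+n\ell$.
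Removing the fixed points and the exceptional curves leaves a connected \'etale covering $\pi:S^\circ\to Y^\circ$.
As $Y^\circ$ has only constant units, $\mathrm{Pic}(Y^\circ)=\NS(Y)/R$ contains an element of order $\ell$.

Let $S$ be K3. The groups $\HH^1(S^\circ,\bbQ_\ell/\bbZ_\ell)$ and $\HH^2(\langle g\rangle,\bbQ_\ell/\bbZ_\ell)$ vanish.
By the Hochschild--Serre spectral sequence, $\pi^*$ is injective on $\HH^2(Y^\circ,\bbQ_\ell/\bbZ_\ell)$.
By Poincar\'e duality,
\[
\pi_*:\HH^2(S,\bbZ_\ell)=\HH^2_c(S^\circ,\bbZ_\ell)\longrightarrow\HH^2_c(Y^\circ,\bbZ_\ell)
\]
is surjective, and the image of the last group in $\HH^2(Y,\bbZ_\ell)$ is $R^\perp$.
Finally, $\pi_*x\cdot\pi_*y=\ell\,\mathrm{pr}(x)\cdot\mathrm{pr}(y)$ for the orthogonal projection
$\mathrm{pr}=\frac1\ell\sum g^i$, which maps the unimodular lattice $\HH^2(S,\bbZ_\ell)$ onto $I^\vee$.
Over $\bbC$ one argues with $\bbQ/\bbZ$ instead.
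\end{proof}

For the rest of this section, $k=\bbC$.
The action of a symplectic automorphism of order $\ell=2,3,5$ on $\Lambda$ is unique up to conjugation \cite{N-aut}.
Its invariant lattice $I$ was computed in \cite{Mo}, \cite{GS}:
\[
\begin{array}{|c||c|c|c|}\hline
\ell & I & J=I^\vee(\ell) & J\otimes\bbZ_{\ell'}\ \ (\ell'\neq\ell)\\ \hline\hline
2 & U^3+E_8(2) & U(2)^3+E_8 & U^7\\
3 & U+U(3)^2+A_2^2 & U(3)+U^2+A_2^2 & U^5\\
5 & U+U(5)^2 & U(5)+U^2 & U^3\\ \hline
\end{array}
\]
Each $J$ is unique in its genus by \cite[Cor.\ 1.13.3]{N-forms}.

\begin{proposition}\label{prop:step}
Let $X$ be a complex K3 surface with $r\leq 5$, and let $\ell\in\{2,3,5\}$.
If $\ell=5$, assume that $T_{\ell'}$ is good for all primes $\ell'\neq 5$.
Given a primitive embedding $T_\ell\subset J_\ell$, there is a cyclic covering $S\dashrightarrow X$ of degree $\ell$ by a K3 surface with
\[
T(S)_\ell\cong(T_\ell\cap\ell J_\ell^\vee)(1/\ell),\qquad T(S)_{\ell'}\cong T_{\ell'}(1/\ell)\quad(\ell'\neq\ell).
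\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:emb} and \ref{lem:global}, the given embedding is realized by a primitive embedding $T\subset J$.
The subgroup $\ell J^\vee\subset J$, with the form divided by $\ell$, is $I$.
Hence $K=(T\cap\ell J^\vee)(1/\ell)$ is a primitive sublattice of $I\subset\Lambda$, and it inherits the Hodge structure of $T$.
By the surjectivity of the period map, there is a marked projective K3 surface $S$ with $T(S)=K$.

The coinvariant lattice $I^\perp$ lies in $\NS(S)$, is negative definite and contains no roots.
By \cite[Thm.\ 4.3]{N-aut}, the isometry of order $\ell$ is induced by a symplectic automorphism of $S$,
once the marking has been changed by an element of the Weyl group. This change does not affect $T(S)$.
By Lemma \ref{lem:quot}, the resolved quotient $Y$ has transcendental lattice $(K\otimes\bbQ)\cap J=T$, as a Hodge structure.
K3 surfaces with $\rho\geq 12$ and Hodge isometric transcendental lattices are isomorphic
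(\cite[Cor.\ 2.10]{Mo} and the Torelli theorem). Thus $Y\cong X$.
\end{proof}

We call the passage from $X$ to $S$ an \emph{$\ell$-step}.
It only rescales $T\otimes\bbQ$, and it rescales $T_{\ell'}$ by a unit for $\ell'\neq\ell$.
This allows us to treat the primes one at a time.

\begin{proposition}\label{prop:tower}
Let $X$ be a complex K3 surface satisfying (a), (b) or (c) of Theorem \ref{thm3}.
Then there is a chain \eqref{eq:chain} of cyclic coverings of degrees $2$, $3$, $5$,
where the degree $\ell\in\{3,5\}$ occurs only if $T_\ell$ is not good.

If all $T_\ell$ are good, the total degree can be taken to be $4$.
If $r=4$, $T_3$ splits off $U(3)$ and all other $T_\ell$ are good, it can be taken to divide $12$.
\end{proposition}

\begin{proof}
Recall that $X$ is a Kummer surface if $T\cong T'(2)$ with $T'$ primitive in $U^3$ (\cite{N-Kummer}, \cite[\S 4]{Mo}).
By Lemma \ref{lem:global}, it is enough that $T'$ is even and all $T'_\ell$ are good.

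\smallskip
(1) \emph{Two basic steps.}
If all $T_\ell$ are good, embed $T_2$ into $U^3\subset E_8\otimes\bbZ_2$.
The resulting $2$-step replaces $T$ by $T(2)$, so it leads to a Kummer surface.
If $r=4$ and $T_\ell=U(\ell)+M$ with $\ell=3$ or $5$, map $U(\ell)$ onto the summand $U(\ell)$ of $J_\ell$, and $M$ primitively into $U^2$.
The resulting $\ell$-step replaces $T_\ell$ by the good lattice $U+M(\ell)$.
This proves the last two assertions, and it settles case (a).

\smallskip
(2) \emph{The prime $3$ in case (b).}
Suppose that $T_3$ is not good. We have $J_3=D+U(3)+U^2$ with $D=\langle 1,1,3,3\rangle$. Diagonalize
\[
T_3=M+\langle t_1,\dots,t_j\rangle,\qquad M=M'+M''(3),
\]
with $M',M''$ unimodular and $9\mid t_i$.
Since $T_3$ is not divisible by $9$, we have $j\leq 3$.

Assume that $M$ is anisotropic. Then $j\geq 1$, because $T_3$ is isotropic.
Each of $M',M''$ is an orthogonal summand of $\langle 1,1\rangle\cong\langle -1,-1\rangle$,
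so $M$ is an orthogonal summand of $D$.
By Lemma \ref{lem:emb}, we can embed $\langle t_1\rangle$ primitively into $U(3)$,
and $\langle t_2,\dots,t_j\rangle$ primitively into $U^2$.
The corresponding $3$-step replaces $T_3$ by
\[
M''+M'(3)+\langle t_1/3,\,3t_2,\dots,3t_j\rangle .
\]
After finitely many such steps, $t_1$ has valuation $1$, and the rank of $M$ increases.
Hence $M$ eventually becomes isotropic.
By Springer's theorem it then splits off $U$ or $U(3)$, and by (1) we can make $T_3$ good.

\smallskip
(3) \emph{The prime $2$ in cases (b) and (c).}
Put $m=r-3$. The space $T\otimes\bbQ_2$ has Witt index at least $m$.
In case (c), this follows from Hilbert reciprocity:
a form in five variables has Witt index $2$ if and only if its even Clifford algebra is split,
and this holds at all other places.
By the theory of elementary divisors, $T_2$ thus has a basis
\[
e_1,\dots,e_m,\ f_1,\dots,f_m,\ x_1,\dots,x_{3-m}
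\]
with $e_i\cdot e_j=e_i\cdot x_j=0$ and $e_i\cdot f_j=2^{v_i}\delta_{ij}$.
Here $J_2=U^4+U(2)^3$. We use two kinds of $2$-steps.
Each keeps some basis vectors, doubles the others, and divides the form by $2$.
\begin{enumerate}
\item[(I)] Keep the $e_i$ with $v_i\geq 1$.
Lemma \ref{lem:emb} provides this step unless $r=5$ and $v_1=v_2=0$.
In that case $T_2$ is good, and we embed it into $U^3\subset U^4$.
The new lattice has the shape $M(2)$ with $M$ even, and the new exponents are $\max(v_i,1)$.
\item[(II)] If $T_2=M(2)$ with $M$ even, keep $e_1,\dots,e_m$ and one $f_i$.
Lemma \ref{lem:emb} applies with $a=2$ and $b=m+1$.
This lowers $v_i$ by one and preserves the other exponent, if any.
\end{enumerate}
Start with (I). As long as some $v_i\geq 2$, apply (II) to this index and then (I) again.
We end with $T_2=M(2)$ and all $v_i=1$, so that $M$ splits off $U^m$.

In case (c), we have now reached a Kummer surface.
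In case (b), one more step (II) makes $T_2$ good.
Together with (2), all $T_\ell$ with $\ell\neq 5$ are then good, so a $5$-step is available if $T_5$ is not good.
We conclude by (1).
\end{proof}

The existence of such a chain is unaffected by extensions of algebraically closed ground fields, as one sees by spreading out and specializing.
Hence Proposition \ref{prop:tower} holds whenever $p=0$.

\section{Proof of Theorem \ref{thm1}}\label{s:pf1}

We first transfer coverings to positive characteristic. No assumption on $p$ is needed for this.

\begin{proposition}\label{prop:red}
Let $X$ have finite height, with lift $\mathcal X$.
If the geometric generic fibre of $\mathcal X$ has a covering of degree $d$ by an abelian surface, then so has $X$.
If the given covering is a chain of Galois coverings and $p\nmid d$, then $X$ is an iterated quotient of an abelian surface.
\end{proposition}

\begin{proof}
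All data are defined over a finite extension $K$ of the fraction field of $W(k)$. Let $A/K$ be the abelian surface.
In characteristic zero, \eqref{eq:pull} is an isomorphism over $\bbQ_\ell$,
because the transcendental Hodge structure of $A$ is irreducible.
Since $\mathcal X$ is smooth and $k$ is algebraically closed, $\mathrm{Gal}(\overline K/K)$ acts trivially on $T_\ell(A_{\overline K})$.
Hence it acts through a finite group on $\HH^2=\wedge^2\HH^1$, and thus on $\HH^1(A_{\overline K},\bbQ_\ell)$.
After enlarging $K$, the surface $A$ extends to an abelian scheme $\mathcal A$ by \cite{ST}.

Let $v$ be the discrete valuation on the function field of $\mathcal X_K$ defined by the special fibre,
and let $w$ be any extension to $K(A)$.
Its residue field is finite over $k(X)$, so it has transcendence degree $2$ over $k$.
Suppose that the centre of $w$ on the regular scheme $\mathcal A$ has codimension at least $2$.
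Then the residue field of $w$ is ruled by Abhyankar's theorem \cite[Prop.\ 3]{Ab}.
So $X$ is covered by a ruled surface, and \eqref{eq:pull} gives $\rho(X)=22$, a contradiction.

Therefore $w$ is the valuation of the special fibre $\mathcal A_k$.
In particular, $w$ is the only extension of $v$, and its ramification index is $1$.
The integral closure of a discrete valuation ring in a finite separable extension is finite,
so $[k(\mathcal A_k):k(X)]=d$.
A Galois step of the chain induces a normal extension of residue fields of the same degree,
and this extension is Galois if $p\nmid d$.
\end{proof}

Now let $X$ be a K3 surface with 8 cusps and $\rho(X)\neq 17$.
The sixteen curves and an ample class are independent, so $\rho(X)\geq 18$.

Suppose that $X$ is not supersingular.
By Lemmas \ref{lem:8} and \ref{lem:split}, $T_\ell$ is good for $\ell\neq 3$,
and either $T_3$ is good, or $r=4$ and $T_3$ splits off $U(3)$.
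Propositions \ref{prop:tower} and \ref{prop:red} give a covering of degree $4$ or $12$.

Suppose that $X$ is supersingular.
If $p\geq 5$, then $\sigma\leq 2$ by Theorem \ref{thm2}, so $X$ is a Kummer surface by \cite[Thm.\ 7.10]{Ogus}.
Otherwise $p=2$, or $p=3$ and $\sigma\leq 6$.
In both cases $X$ has a quasi-elliptic fibration \cite{RS2}, \cite{RS},
and the Frobenius base change gives a covering of degree $p$ by a rational surface.
For an elliptic curve $E$, the surface $E\times E$ covers $\bbP^1\times\bbP^1$ with degree $4$.
It also covers $\bbP^2=|3O|$ with degree $6$, by $(x,y)\mapsto[x]+[y]+[-x-y]$.
Composing, we obtain a covering of degree $12$ for $p=3$ and for $p=2$, respectively.
\qed

\begin{example}\label{ex:Hesse}
For $p\neq 3$, a quadratic base change of the Hesse pencil
\[
x^3+y^3+z^3=3txyz
\]
which is unramified at the singular fibres is a K3 surface with eight fibres of type $\mathrm I_3$.
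It has $\rho\geq 18$, so Theorem \ref{thm1} applies over any $k$.
Over $\bbC$, the very general member of this two-dimensional family has $\rho=18$ and Mordell--Weil group $(\bbZ/3\bbZ)^2$.
Then $A_T\cong\bbF_3^{\,4}$, so $T$ is divisible by $3$ and $T_3$ is not good.
By \eqref{eq:pull}, every covering by an abelian surface has degree divisible by $3$.
In particular, this surface has no Shioda--Inose structure, and it cannot be reached from an abelian surface by double coverings.
\end{example}

\section{Iterated quotients of abelian surfaces}

This section contains the proof of Theorem \ref{thm3}, so we assume that $p\neq 2$.

\subsection{Sufficiency}

In case (d), $X$ is a Kummer surface.
In the other cases, we apply Proposition \ref{prop:tower} to $X$ or to its lift.
If $p>0$, then $T_p$ is good: this is clear in cases (a) and (c), and it follows from Lemma \ref{lem:p} in case (b).
Hence no step has degree $p$, and Proposition \ref{prop:red} applies.

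\subsection{Necessity for supersingular surfaces}

Let $f:A'\to X$ be a morphism of degree $d$ prime to $p$, where $A'$ is a blow-up of an abelian surface $A$.
The projector $f^*f_*/d$ exhibits $\NS(X)_p(d)$ as an orthogonal summand of $\NS(A')_p$.
So the discriminant group of $\NS(A)$ contains $\bbF_p^{\,2\sigma}$.
If $\sigma\geq 3$, this forces $\rho(A)=6$.
But then $\NS(A)$ has discriminant $-p^2$ or $-p^4$ by \cite[\S 6]{Ogus}, a contradiction.

\subsection{Necessity for the other surfaces}

Consider a chain \eqref{eq:chain}. By \eqref{eq:nec}, we may assume that $r=4$ or $5$,
and the isotropy conditions in (b) hold away from $p$.
Lemma \ref{lem:p} gives all conditions at $p$.
It remains to treat an odd prime $\ell\neq p$.

Using Sylow subgroups, we refine the chain so that each step is
either cyclic of degree $\ell$, or separable of degree prime to $\ell$ (possibly not Galois).
Each $S_i$ has Kodaira dimension $0$, and we take it to be minimal.
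Since $T_\ell(S_i)\neq 0$, it is an abelian or a K3 surface.
Let $M_i\subset T_\ell(S_i)$ be the primitive closure of the pull-back of $T_\ell$.
We show by induction on $i$ that $M_i$ satisfies the condition imposed on $T_\ell$ in (b), respectively (c).

If $S_i$ is abelian, then $M_i$ is good, and Lemma \ref{lem:split} applies.
If $S_{i-1}\dashrightarrow S_i$ has degree $d$ prime to $\ell$, then $M_{i-1}\cong M_i(d)$ by \eqref{eq:pull},
and the conditions are invariant under this scaling.
So let $S_i$ be K3, and let the step be cyclic of degree $\ell$.
Its Galois group fixes the pull-back of the $2$-form of $X$, so Lemma \ref{lem:quot} applies.
We have $\rho(S_i)\leq 22-r\leq 18$, whence $n(\ell-1)\leq 17$.
It follows that $S_{i-1}$ is K3 and
\[
(\ell,R)=(3,A_2^6)\quad\text{or}\quad(5,A_4^4).
\]
The lattice $M_i$ is primitive in the $\ell$-elementary lattice
\[
P=R^\perp=P'+P''(\ell)\subset\HH^2(S_i,\bbZ_\ell)\cong U^{11},
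\]
and $\rk P''\leq n-2$ by Lemma \ref{lem:quot}.
For $\ell=5$, the lattice $P$ is split of rank $6$.
For $\ell=3$, it has rank $10$ and the Witt class of the anisotropic form $\langle 1,1,3,3\rangle$.
In the latter case the Witt indices of $P'/3$ and $P''/3$ add up to $3$, and $P''$ is not split.

Let $r=4$. For $\ell=5$, Lemma \ref{lem:split} shows that $M_i$ splits off $U$ or $U(5)$.
For $\ell=3$, suppose that the form on $M_i$ is divisible by $9$.
Then the image of $M_i/3\to P'/3$ is totally isotropic, and the kernel is a totally isotropic subspace of $P''/3$.
Their dimensions add up to $4$, which is impossible.

Let $r=5$. By induction, the invariant lattice $I\supset M_{i-1}$ splits off $U^2$.
Hence $P\cong I^\vee(\ell)$ splits off $U(\ell)^2$.
For $\ell=5$, this contradicts $\rk P''\leq 2$.
For $\ell=3$, it forces $P''\cong U^2$, although $P''$ is not split.
So no such step occurs. This completes the induction and the proof of Theorem \ref{thm3}.
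\qed

\begin{proof}[Proof of Corollary \ref{cor17}]
For $\rho(X)\neq 17$, the covering of Section \ref{s:pf1} is a chain of cyclic coverings of degrees $2$ and $3$.
For $\rho(X)=17$, the form on $T/3$ has rank at most $2$ by Lemma \ref{lem:8}, so (c) fails.
\end{proof}

\section{Other configurations of smooth rational curves}

We turn to Theorem \ref{thm4}.
Let $L$ be the primitive closure of $R$ in $\Lambda$, and put $P=L^\perp$.
By Witt's theorem, $R\otimes\bbQ$ contains $A_1^{16}\otimes\bbQ\cong E_8^2\otimes\bbQ$
if and only if $P\otimes\bbQ$ embeds into $U^3\otimes\bbQ$.

\subsection{Proof of (i)}

By Propositions \ref{prop:tower} and \ref{prop:red}, it suffices to verify (b) when $\rho(X)=18$.
Then $R$ has rank $16$ or $17$, and $T\subset P\subset U^3\otimes\bbQ$ is isotropic.

Let $\ell\geq 5$. No component of $R$ has discriminant divisible by $\ell^2$,
so $P_\ell=P'+P''(\ell)$ with $P',P''$ unimodular.
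Either $P_\ell$ is split of rank $6$, or it becomes so after adding some $\langle t\rangle$ with $\ell^2\nmid t$.
Lemma \ref{lem:split}(ii) thus gives the condition at $5$.
For $\ell\geq 7$, we have $\rk P''\leq 1$, except possibly if $\ell=7$ and $R$ has two components $A_6$.
If $\rk P''=2$ in that case, then $P''\cong\langle u,u\rangle$ is anisotropic,
whereas Springer's theorem and parity require it to be split.
So $\rk P''\leq 1$ in all cases.
If $P''=0$, then $P_\ell$ is a summand of $U^3$. Otherwise $P_\ell\cong U^2+\langle\ell u\rangle$.
Either way $P_\ell$ is good, and so is $T_\ell$.

Finally, suppose that $T$ is divisible by $9$.
Then the radical of the form on $\NS(X)/9$ contains $(\bbZ/9\bbZ)^4$.
Put $c=18-\rk R\leq 2$.
Intersecting with $L/9$, we find $(\bbZ/9\bbZ)^{4-c}$ inside $A_L$, which is a subquotient of $A_R$.
Only the components $A_8$ and $A_{17}$ contribute elements of order $9$.
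Hence $R=L=A_8^2$, and $P_3\cong P'+\langle 9,9\rangle$ with $P'$ unimodular of rank $4$.
As $P_3$ is split, $P'/3$ has Witt index $1$.
The image of $T/3$ in $P'/3$ is totally isotropic, so $\rk T\leq 1+2$, a contradiction.
\qed

\subsection{Proof of (ii)}

Here $P$ has rank $n\geq 5$ and signature $(3,n-3)$, and $P\otimes\bbQ$ does not embed into $U^3\otimes\bbQ$.
There is a prime $\ell$ such that the anisotropic kernel $Q$ of $P\otimes\bbQ_\ell$ has dimension at least $8-n$.
This is trivial for $n\geq 7$, and it follows from Hasse--Minkowski for $n=5,6$.
The space $Q$ embeds into the anisotropic space $D$ of dimension $4$ over $\bbQ_\ell$.
Its complement has dimension $4-\dim Q\leq(n-\dim Q)/2$, so it embeds into the hyperbolic part of $P\otimes\bbQ_\ell$.
Thus $P\otimes\bbQ_\ell$ contains $D$.

By weak approximation, $P$ has a primitive sublattice $T$ of signature $(2,2)$ with $T\otimes\bbQ_\ell\cong D$.
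A very general period in $T\otimes\bbC$ defines a projective K3 surface with transcendental lattice $T$.
Its N\'eron--Severi lattice contains $L$ primitively, so it carries a configuration of type $R$ by Section \ref{ss:8}.
It violates \eqref{eq:nec}.
\qed

\section{Triple coverings and explicit K3 surfaces with 7 cusps}

It remains to prove Proposition \ref{sharp}.

\subsection{Triple coverings}

For a general study of triple covers of complex K3 surfaces, see \cite{GPe}. Here a direct argument suffices.
Let $p\neq 3$, and let $f:A'\to X$ be a morphism of degree $3$, where $A'$ is a blow-up of an abelian surface $A$.
The $2$-form of $X$ pulls back to a non-zero regular $2$-form on $A$, which vanishes nowhere.
So $f$ is \'etale outside the exceptional curves of $A'\to A$.

Let $B\subset X$ be a branch curve.
It is dominated by an exceptional curve which contributes at least $2$ to the degree. In particular, $B$ is rational.
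Any other curve dominating $B$ would be unramified and birational to $B$.
Since the $2$-form vanishes along all exceptional curves, it would give a rational curve on $A$, which is impossible.
As $p\neq 3$, it follows that $f$ is totally and tamely ramified over $B$, with inertia group of order $3$.

If $f$ were not Galois, the quadratic subextension of its Galois closure would therefore be unramified in codimension one.
By purity, this contradicts the simple connectedness of $X$.
Hence $f$ is cyclic, and Lemma \ref{lem:quot} exhibits 9 cusps on $X$.
\qed

\subsection{A family with 7 cusps}

Let $p>0$ and $p\neq 3$. For $ab(a-1)(b-1)(a-b)\neq 0$, consider the elliptic K3 surface
\[
X_{a,b}:\quad y^2+f(t)\,y=x^3,\qquad f(t)=t(t-1)(t-a)(t-b).
\]
It has four fibres of type $\mathrm{IV}$, and one of type $\mathrm{IV}^*$ at $\infty$. These support $4+3$ cusps.
It is birational to $(C\times E)/\mu_3$ for the curves $C:u^3=f(t)$ of genus $3$ and $E:y^2+y=x^3$.
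Fix a prime $\ell\nmid 3p$. The spaces
\[
\mathcal V=\big(\HH^1(C,\bbQ_\ell)\otimes\HH^1(E,\bbQ_\ell)\big)^{\mu_3}(1)
\]
form a local system of rank $6$ on the parameter space $M_{0,5}$.
Geometrically, and with coefficients in $\overline{\bbQ}_\ell$, it is the sum of the two mutually dual eigenspaces of $\HH^1(C)$.

Over $\bbC$, the monodromy group of an eigenspace is Picard's lattice in $\mathrm{PU}(2,1)$ \cite{DM},
so its Zariski closure in $\mathrm{GL}_3$ contains $\mathrm{SL}_3$.
The scheme $M_{0,5}$ has a smooth compactification over $\bbZ$ whose boundary has relative normal crossings.
By the tame specialization theorem \cite[8.17.14]{Katz}, the geometric monodromy group is the same in characteristic $p$.

Choose $N\geq 1$ which annihilates all roots of unity of degree at most $6$ over $\bbQ_\ell$.
By the above, the condition $\det(\gamma^N-1\mid\mathcal V)\neq 0$ defines a non-empty open subset
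of the arithmetic monodromy group over a finite field containing $\mu_3$.
By Chebotarev's theorem, there are $a,b\in\overline{\bbF}_p$ such that no eigenvalue of Frobenius on $\mathcal V$ is a root of unity.
For these parameters, $\mathcal V$ is orthogonal to $\NS(C\times E)$.
Being $\mu_3$-invariant, it injects into $T_\ell(X_{a,b})\otimes\bbQ_\ell$ under push-forward.
Thus $r\geq 6$, and by \eqref{eq:nec} no abelian surface covers $X_{a,b}$.
This completes the proof of Proposition \ref{sharp}.
\qed

\end{document}
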